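\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\cK}{\mathcal K}

\title{Optimality of the linear forms condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Conlon, Fox and Zhao showed that the simplex removal lemma and Szemer\'edi's theorem hold relative to a sparse set if one configuration of size $k2^{k-1}$, and each of its subconfigurations, appears in that set with the expected frequency. We prove matching lower bounds. The relative removal lemma follows from the counts of all hypergraphs with at most $t$ edges if and only if $t\ge k2^{k-1}$. The relative Szemer\'edi theorem fails as soon as the largest of the prescribed counts is omitted. In its multidimensional form, no linear forms condition with fewer than $2^{k-1}$ forms per system is sufficient. These results follow from a realisation theorem: any nonnegative weighting of coloured progressions describes the local statistics of some coloured set of Behrend-type density.
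\end{abstract}

\section{Introduction}

A dense model theorem replaces a subset of a sparse ambient set by a dense set with the same rescaled configuration counts. For random ambient sets, the work of Conlon and Gowers \cite{CG} and Schacht \cite{Sch} determines when extremal results transfer. Nenadov \cite{Nen} recently gave a short construction of dense models from fingerprints, which uses the randomness through a union bound. For a set such as the almost primes no union bound is available, and all one can verify is the frequency of bounded configurations. This leads to a basic question: \emph{which frequencies does transference need?} The following is known.

\begin{itemize}
\item Green and Tao \cite{GT} proved a relative Szemer\'edi theorem under a linear forms condition and a correlation condition. Conlon, Fox and Zhao \cite{CFZ} reduced the hypothesis for $k$-term progressions to one system of $k2^{k-1}$ forms and its subsystems. This system comes from applying the Cauchy--Schwarz inequality $k$ times. See \cite{Con} for a survey.

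\item Gowers \cite{Gow} and Green asked whether a small Gowers norm could serve instead (see \cite[Section 7]{CFZ}). Bennett and Bohman \cite{BB} ruled out norms of low order, and Shao \cite{Shao} recently answered the counting form of the question in the negative.

\item For graphs, Sah, Sawhney, Tidor and Zhao \cite{SSTZ} used tensor powers to obtain sparse graphs in which each $F$ has normalised density $e^{-\triangle(F)}$, where $\triangle(F)$ is the number of triangles in $F$.
\end{itemize}

In these counterexamples the ambient set already has the wrong number of progressions or triangles. They leave open whether, once that number is correct, a few further counts are enough. We show that they are not.

Throughout, $k\ge3$ and $N\to\infty$ through the primes.

\paragraph{Hypergraphs.}
We consider $(k-1)$-uniform hypergraphs with $k$ labelled vertex classes, in which every edge has one vertex in each class but one. A \emph{simplex} consists of $k$ vertices, one from each class, spanning $k$ edges. The density of $F$ in $\Gamma$ is the probability that a random class-preserving map is a homomorphism. Let $B_k$ be the complete such hypergraph with classes of size two. It has $k2^{k-1}$ edges.

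Suppose that $\Gamma$ has classes of size $N$, and that every $F\subseteq B_k$ has density $(1+o(1))p^{e(F)}$ in $\Gamma$. The relative removal lemma \cite[Theorem 2.12]{CFZ} says that any $G\subseteq\Gamma$ with $o(p^kN^k)$ simplices can be made simplex-free by deleting $o(pN^{k-1})$ edges.

\begin{theorem}\label{thm:removal}
There are hypergraphs $G\subseteq\Gamma$ with classes of size $N$, where $\Gamma$ has edge density $p=N^{-o(1)}$, such that:
\begin{enumerate}
\item every fixed $F\ne B_k$ with no isolated vertices and at most $k2^{k-1}$ edges has density $(1+o(1))p^{e(F)}$ in $\Gamma$;
\item $e(G)=(1/2+o(1))e(\Gamma)$, and every edge of $G$ lies in exactly one simplex of $G$.
\end{enumerate}
Hence the relative removal lemma follows from the densities of all hypergraphs with at most $t$ edges if and only if $t\ge k2^{k-1}$.
\end{theorem}

For triangles, this says that $K_{2,2,2}$ is the unique smallest tripartite graph whose count can make the removal lemma work.

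\paragraph{Linear forms.}
A \emph{pattern} is a tuple $v=(v_1,\dots,v_k)$ of distinct points of $\Z^d$. A \emph{copy} of $v$ in $\Z_N^d$ is a tuple $(x+sv_1,\dots,x+sv_k)$ with $x\in\Z_N^d$ and $s\in\Z_N$. It is \emph{nontrivial} if $s\neq0$. A \emph{system} $\Psi$ is a finite set of nonconstant affine maps $\Z^n\to\Z^d$, called \emph{forms}. For $S\subseteq\Z_N^d$ of density $p$, put
$$
 t(\Psi,S)=p^{-|\Psi|}\Pr_{x\in\Z_N^n}\bigl(\psi(x)\in S\text{ for all }\psi\in\Psi\bigr).
$$
A sequence of sets $S$ \emph{passes} $\Psi$ if $t(\Psi,S)\to1$. The system of Conlon, Fox and Zhao is
$$
 \Psi_v=\Bigl\{\sum_{j\ne i}(v_i-v_j)x_j^{(\omega_j)}\;:\;i\in[k],\ \omega\in\{0,1\}^{[k]\setminus\{i\}}\Bigr\}.
$$
Suppose that the differences $v_i-v_j$ span $\Q^d$, that $S$ has density $N^{-o(1)}$, and that $S$ passes every subsystem of $\Psi_v$. Then, for fixed $\delta>0$ and large $N$, every $A\subseteq S$ with $|A|\ge\delta|S|$ contains a nontrivial copy of $v$ \cite[Theorems 2.4 and 3.1]{CFZ}. We call this conclusion the \emph{relative Szemer\'edi theorem for $v$ in $S$}.

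For $d=1$, a \emph{progression in $\Psi$} is a set of $k$ forms which can be ordered as an arithmetic progression. An \emph{even family} is a nonempty collection of progressions covering each form an even number of times.

\begin{theorem}\label{thm:ap}
There are sets $A\subseteq S\subseteq\Z_N$ with $|S|=N^{1-o(1)}$ and $|A|=(1/2+o(1))|S|$ such that $A$ has no nontrivial $k$-term progression, while $S$ passes every system without an even family. In particular, $S$ passes every proper subsystem of $\Psi_{(1,\dots,k)}$.
\end{theorem}

So $S$ has the expected number of progressions, yet $A$ has no dense model in the sense of \cite{Nen}: a model would have density close to $1/2$, and hence many progressions.

One might still hope for a short condition using systems unrelated to $\Psi_v$. Let $T(v)$ be the least $t$ such that the relative Szemer\'edi theorem for $v$ holds in every sequence of sets of density $N^{-o(1)}$ passing \emph{all} systems with at most $t$ forms.

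\begin{theorem}\label{thm:patterns}
If $v_1,\dots,v_k\in\Z^{k-1}$ are affinely independent, then
$$
 2^{k-1}\le T(v)\le k2^{k-1}.
$$
Moreover, there is an absolute constant $c>0$ such that, for every large $k$, all but $o(M^k)$ of the one-dimensional patterns $v\in[M]^k$ satisfy $T(v)\ge2^{ck/\log k}$, as $M\to\infty$.
\end{theorem}

We do not determine the growth of $T(v)$ for the pattern $v=(1,\dots,k)$ itself. For that pattern our exponential bound covers the systems arising from hypergraphs, as in Section~\ref{sec:applications}, but not arbitrary systems.

All three theorems come from the next one. Let $\Sigma$ be a finite set of colours and $w:\Sigma^k\to[0,\infty)$. For $F\subseteq\Z_N^d$ and $\chi:F\to\Sigma$, put
$$
 W(F,\chi)=\prod w\bigl(\chi(y_1),\dots,\chi(y_k)\bigr),
$$
where the product is over the nontrivial copies $(y_1,\dots,y_k)\in F^k$.

\begin{theorem}\label{thm:main}
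For every $v,\Sigma,w$, every $t\in\mathbb N$ and every $\varepsilon\in(0,1)$ there is $C$ such that the following holds for primes $N\ge C$ and $0<\alpha\le e^{-C\sqrt{\log N}}$. There are random pairwise disjoint sets $A_a\subseteq\Z_N^d$, $a\in\Sigma$, with
$$
 \Pr\bigl(x\in A_{\chi(x)}\text{ for all }x\in F\bigr)=(1\pm\varepsilon)\,\alpha^{|F|}\,W(F,\chi)
$$
for every $F$ of size at most $t$ and every $\chi:F\to\Sigma$.
\end{theorem}

The error is multiplicative, so a colour pattern of weight zero does not occur at all.

\paragraph{Main idea.}
Use the colours $0$ and $1$, and allow only progressions whose colours have odd sum. Colour $0$ is then progression-free. A configuration detects the constraints only if they are linearly dependent, which is the familiar obstruction behind parity and cocycle constructions. The difficulty is to find a set with these statistics and no other bias.

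We hash $\Z_N^d$ into $Q$ boxes by a random affine map. If the first point of a copy lands in a specified box, then the other $k-1$ points can all read off its common difference approximately, and we use random signs to correlate them. The first point is required to land in the specified box for \emph{one} of $L$ independent hashes, while the others are constrained in \emph{all} of them. Unwanted correlations are small when $L$ is a small constant multiple of $Q$. As in \cite{SSTZ}, many independent coordinates are multiplied together. Averaging in one position instead is what allows the weight zero. Monochromatic copies need a further step, in which we repeatedly mix independent copies of a Behrend set.

\paragraph{Structure of the paper.}
Section~\ref{sec:weight} places a prescribed weight on the copies running across $k$ sets. Section~\ref{sec:mixing} introduces colours and carries out the mixing. Section~\ref{sec:main} proves Theorem~\ref{thm:main}, and Section~\ref{sec:applications} derives the lower bounds.

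\section{Weighting lemma}\label{sec:weight}

Write $V=\Z_N^d$. Translating $v$ does not change its copies, so in this section we assume $v_1=0$. Implicit constants depend only on $v$ and $t$, and $0^0=1$. For $u\in\Z_N^r$, let $\|u\|$ be the largest distance of a coordinate of $u/N$ from an integer.

Let $e(X_1,\dots,X_k)$ be the number of copies in $X_1\times\dots\times X_k$, trivial ones included. A copy is determined by any two of its entries, so this number is at most $t^2$ when each $|X_i|\le t$. We begin with a single hash.

\begin{lemma}\label{lem:hash}
For every $t$ there is $C$ such that the following holds for $\theta\in[0,2]$, integers $q$ and primes $N$ with $N\ge q\ge C$. Put $Q=q^d$. There are random functions $f_1,\dots,f_k:V\to[0,CQ]$ such that, for all $Z,X_2,\dots,X_k\subseteq V$ of size at most $t$, the quantity
$$
 m(Z)=\E\prod_{z\in Z}f_1(z)\prod_{i=2}^k\prod_{y\in X_i}f_i(y)
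$$
satisfies
\begin{enumerate}
\item[(a)] $|m(\emptyset)-1|\le C/Q$;
\item[(b)] $|m(\{z\})-\theta^{e(\{z\},X_2,\dots,X_k)}|\le C/q$ for every $z\in V$;
\item[(c)] $m(Z)\le CQ^{|Z|-1}/q$ if $|Z|\ge2$.
\end{enumerate}
If $\theta=0$, then $f_1(y_1)\cdots f_k(y_k)=0$ for every copy $(y_1,\dots,y_k)$.
\end{lemma}

\begin{proof}
Split $\Z_N$ into $q$ intervals of length $\lfloor N/q\rfloor$ or $\lceil N/q\rceil$. This splits $V$ into $Q$ boxes, each of density $\Theta(1/Q)$ and diameter at most $1/q$. Write $[u]$ for the box containing $u$, and let
$$
 \cK=\bigl\{([u+sv_2],\dots,[u+sv_k])\;:\;u\in[0],\ s\in\Z_N\bigr\}.
$$
We index $\kappa\in\cK$ as $(\kappa_2,\dots,\kappa_k)$.

Values of $s$ from an arc of length $O(N/q)$ produce only $O(1)$ tuples. Also, for a nonzero integer vector $g$ with bounded entries and any $y\in V$, the solutions of $\|sg-y\|=O(1/q)$ lie in $O(1)$ such arcs, as one sees from a nonzero coordinate of $g$. Taking $g=v_i$ and $g=v_i-v_j$, we obtain:
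\begin{enumerate}
\item[(K1)] $|\cK|=O(q)$;
\item[(K2)] for each $i\ge2$ and each box $B$, only $O(1)$ tuples have $\kappa_i=B$;
\item[(K3)] for $i\ne j$, only $O(1)$ tuples have $\kappa_i=\kappa_j$.
\end{enumerate}

Choose $\lambda\in\Z_N$ and $b\in V$ independently and uniformly, and put $h(y)=\lambda y+b$. For each $y$, the value $h(y)$ is uniform and independent of $\lambda$. If $y\ne y'$, then some coordinate of $\lambda(y'-y)$ is uniform. Hence, for any boxes $B,B'$,
\begin{equation}\label{eq:two}
 \Pr\bigl(h(y)\in B,\ h(y')\in B'\bigr)=O(1/(Qq)).
\end{equation}
Independently for each $\kappa\in\cK$, choose signs $\xi_{\kappa,2},\dots,\xi_{\kappa,k}\in\{\pm1\}$ uniformly subject to having product $1$. Put $\theta_2=\theta-1$ and $\theta_3=\dots=\theta_k=1$. Let $\rho$ be the density of $[0]$, and define
$$
 f_1(y)=\rho^{-1}1_{h(y)\in[0]},\qquad
 f_i(y)=\prod_{\kappa:\ \kappa_i=[h(y)]}(1+\theta_i\xi_{\kappa,i})\quad(i\ge2).
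$$
By (K2), $0\le f_i=O(1)$ for $i\ge2$. So $Y=\prod_{i\ge2}\prod_{y\in X_i}f_i(y)$ is $O(1)$, and (c) follows from \eqref{eq:two}.

Say that a pair $(y,i)$ with $y\in X_i$ \emph{hits} $\kappa$ if $h(y)\in\kappa_i$. Call $\kappa$ \emph{full} if it is hit by a pair with index $i$ for each $i=2,\dots,k$. For $I\subseteq\{2,\dots,k\}$, the mean of $\prod_{i\in I}(1+\theta_i\xi_{\kappa,i})$ is $\theta$ if $|I|=k-1$, and $1$ otherwise. Therefore, if no tuple is hit by two pairs with the same index, then
\begin{equation}\label{eq:full}
 \E(Y\mid h)=\theta^{\#\{\text{full tuples}\}}.
\end{equation}

For (a), fix distinct pairs $(y,i)$ and $(y',j)$. They hit a common tuple with probability $O(1/Q)$. This follows from (K1) and \eqref{eq:two} if $y\ne y'$, and from (K3) if $y=y'$. So with probability $1-O(1/Q)$ no tuple is hit twice. In that case no tuple is full, because $k-1\ge2$, and \eqref{eq:full} gives (a).

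For (b), note that $m(\{z\})=\E(Y\mid h(z)\in[0])$. Condition on $h(z)=u_0$ for some $u_0\in[0]$. Then $\lambda$ is still uniform, and $h(y)=u_0+\lambda(y-z)$. We claim that with probability $1-O(1/q)$,
\begin{equation}\label{eq:aligned}
 \text{if $(y,i)$ and $(y',j)$ hit a common tuple, then }(y-z,y'-z)\in\Z_N\cdot(v_i,v_j).
\end{equation}
Indeed, put $P=(y-z,y'-z)$ and $g=(v_i,v_j)$, and suppose that $P$ is not a multiple of $g$. Some minor $\Delta=g_lP_{l'}-g_{l'}P_l$ is then nonzero. If the two pairs hit a common tuple, then $\|\lambda P-sg\|=O(1/q)$ for some $s$, and so
$$
 \|\lambda\Delta\|=\|g_l(\lambda P_{l'}-sg_{l'})-g_{l'}(\lambda P_l-sg_l)\|=O(1/q).
$$
This has probability $O(1/q)$, and a union bound proves the claim.

Assume \eqref{eq:aligned}. Taking $i=j$ shows that no tuple is hit by two pairs with the same index. If a full tuple is hit by $(y_2,2),\dots,(y_k,k)$, then $y_i=z+sv_i$ for a single $s$, namely the one determined by $y_2$. Conversely, a copy $(z,y_2,\dots,y_k)$ with $y_i=z+sv_i\in X_i$ gives the full tuple $([u_0+\lambda sv_i])_{i\ge2}$. These maps are mutually inverse, so there are exactly $e(\{z\},X_2,\dots,X_k)$ full tuples. Now \eqref{eq:full} gives (b).

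Finally, let $\theta=0$ and let $(y_1,\dots,y_k)$ be a copy with $f_1(y_1)\ne0$. Then $\kappa=([h(y_i)])_{i\ge2}$ belongs to $\cK$. So $\prod_{i\ge2}f_i(y_i)$ has the factor $(1-\xi_{\kappa,2})\prod_{i\ge3}(1+\xi_{\kappa,i})$, which vanishes because the signs have product $1$.
\end{proof}

The bound in (c) is large. We remove this defect by combining many hashes.

\begin{lemma}\label{lem:weight}
For every $t$, $\varepsilon\in(0,1)$ and $\theta\ge0$ there is $M$ such that, for primes $N\ge M$, there are random functions $g_1,\dots,g_k:V\to[0,M]$ with
$$
 \E\prod_{i=1}^k\prod_{y\in X_i}g_i(y)=(1\pm\varepsilon)\,\theta^{e(X_1,\dots,X_k)}
$$
for all $X_1,\dots,X_k\subseteq V$ of size at most $t$.
\end{lemma}

\begin{proof}
Multiplying independent families multiplies their values of $\theta$, so we may assume $\theta\le2$. Choose $K$ large and then $q$ large, and put $L=\lceil Q/K\rceil$. Take $L$ independent families $f^{(1)},\dots,f^{(L)}$ from Lemma~\ref{lem:hash}, and set
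$$
 g_1=\frac1L\sum_{l=1}^Lf_1^{(l)},\qquad g_i=\prod_{l=1}^Lf_i^{(l)}\quad(i\ge2).
$$
These functions are bounded independently of $N$.

Write $e=e(X_1,\dots,X_k)$. If $\theta=0$, then $g_1(y_1)\cdots g_k(y_k)=0$ on every copy, which settles the case $\theta=0<e$. In all other cases $\theta^e$ is bounded below by a positive constant, so it suffices to make the additive error arbitrarily small.

Expand the factors $g_1(z)$, $z\in X_1$, and group the points $z$ according to the index $l$ which they select. The expectation equals
\begin{equation}\label{eq:expand}
 \sum_{\mathcal P}\frac{L(L-1)\cdots(L-|\mathcal P|+1)}{L^{|X_1|}}\;m(\emptyset)^{L-|\mathcal P|}\prod_{Z\in\mathcal P}m(Z),
\end{equation}
where $\mathcal P$ ranges over the partitions of $X_1$. By (a), $m(\emptyset)^{L-|\mathcal P|}=1+O(1/K)$. The fraction in \eqref{eq:expand} is at most $\prod_{Z\in\mathcal P}L^{1-|Z|}$. By (b), $m(Z)=O(1)$ if $|Z|=1$. By (c), if $|Z|\ge2$ then
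$$
 L^{1-|Z|}m(Z)=O(K^{t}/q).
$$
So the partitions with a part of size at least two contribute $o(1)$ as $q\to\infty$ with $K$ fixed. The partition into singletons contributes $\theta^e+O(1/K)+o(1)$, by (b) and the identity $e=\sum_{z\in X_1}e(\{z\},X_2,\dots,X_k)$. All errors are uniform in $N$ and the sets $X_i$.
\end{proof}

\section{Mixing lemma}\label{sec:mixing}

We first treat weights which are positive on monochromatic copies.

\begin{lemma}\label{lem:colour}
Suppose that $w(a,\dots,a)>0$ for every $a\in\Sigma$. For every $t$ and $\varepsilon\in(0,1)$ there is $M$ such that, for primes $N\ge M$, there are random functions $G_a:V\to[0,M]$, $a\in\Sigma$, with $\E G_a(x)=1$ for all $x$ and
$$
 \E\prod_{x\in F}G_{\chi(x)}(x)=(1\pm\varepsilon)W(F,\chi)
$$
whenever $|F|\le t$ and $\chi:F\to\Sigma$.
\end{lemma}

\begin{proof}
For each $\pi\in\Sigma^k$, take an independent family $g^\pi$ from Lemma~\ref{lem:weight}, with $\theta=w(\pi)$ and a sufficiently small error. Put
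$$
 G_a=w(a,\dots,a)^{-1}\prod_{\pi\in\Sigma^k}\ \prod_{i:\ \pi_i=a}g^\pi_i.
$$
For each $\pi$, apply Lemma~\ref{lem:weight} to the sets $X_i=\chi^{-1}(\pi_i)$. Every copy in $F^k$ contributes the weight of its colour pattern. The trivial copies contribute $\prod_{x\in F}w(\chi(x),\dots,\chi(x))$, which cancels the normalisation. This gives the estimate. In particular $\E G_a(x)$ is as close to $1$ as we wish, and we divide $G_a(x)$ by it.
\end{proof}

Call a set \emph{free} if it contains no nontrivial copy of $v$. There is a free set $B\subseteq V$ of density $\beta\ge e^{-O(\sqrt{\log N})}$. To see this, choose an integer linear functional $\phi$ taking distinct values on $v_1,v_2,v_3$. The images of the first three points of a copy satisfy, in some fixed order, an equation $m_1x+m_2z=(m_1+m_2)y$ with $m_1,m_2\in\mathbb N$. Behrend's construction \cite{Beh,Ruz} gives a set of $Ne^{-O(\sqrt{\log N})}$ positive integers below $N/(m_1+m_2)$ in which every solution has $x=y=z$. Let $B$ be its preimage under $\phi$ modulo $N$.

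\begin{lemma}\label{lem:mixing}
For every $t$ and $\varepsilon\in(0,1)$ there is $C$ such that, for primes $N\ge C$, there is a random function $\nu:V\to[0,e^{C\sqrt{\log N}}]$ with
$$
 \E\prod_{x\in F}\nu(x)=(1\pm\varepsilon)\,1_{F\text{ is free}}\qquad\text{whenever }|F|\le t.
$$
\end{lemma}

\begin{proof}
Let $\eta\le1/12$ be small in terms of $t$ and $\varepsilon$. Apply Lemma~\ref{lem:colour} with error $\eta$, two colours, and the weight which is $1$ on constant tuples and $0$ on all others. We obtain functions $G_0,G_1\le M$.

Let $\nu_0$ be $\beta^{-1}$ times the indicator of a uniformly random translate of $B$. Given $\nu_n$, take two copies $\nu_n^0,\nu_n^1$ of it, a fresh pair $(G_0,G_1)$, and a uniformly random $\chi:V\to\{0,1\}$, all independent. Define
$$
 \nu_{n+1}(x)=G_{\chi(x)}(x)\,\nu_n^{\chi(x)}(x).
$$
Then $\nu_n\le\beta^{-1}M^n$. For $|F|\le t$, the moments $\mu_n(F)=\E\prod_{x\in F}\nu_n(x)$ satisfy
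\begin{equation}\label{eq:rec}
 \mu_{n+1}(F)=2^{-|F|}\sum_{F=F_0\sqcup F_1}\gamma(F_0,F_1)\,\mu_n(F_0)\,\mu_n(F_1).
\end{equation}
Here $\gamma(F_0,F_1)=1\pm\eta$ if every nontrivial copy in $F$ lies within $F_0$ or within $F_1$, and $\gamma(F_0,F_1)=0$ otherwise. By induction, $\mu_n(F)=1$ if $|F|\le1$, and $\mu_n(F)=0$ if $F$ is not free.

\emph{Upper bound.} Put
$$
 \Lambda_0=\max\{\beta^{-1},1+4\eta\},\qquad
 \Lambda_{n+1}=\max\{(1-\eta/2)^{1/t}\Lambda_n,\ 1+4\eta\}.
$$
We claim that $\mu_n(F)\le\Lambda_n^{|F|-1}$ for $1\le|F|\le t$. This is clear for $n=0$. If $j=|F|\ge2$, then both parts are nonempty in at least half of the terms of \eqref{eq:rec}. Since $\Lambda_n^{-1}\le1-3\eta$, we get
$$
 \mu_{n+1}(F)\le(1+\eta)\frac{\Lambda_n^{j-1}+\Lambda_n^{j-2}}2\le(1-\eta/2)\Lambda_n^{j-1}\le\Lambda_{n+1}^{j-1}.
$$

\emph{Lower bound.} Put $\delta_0=1$ and $\delta_{n+1}=\delta_n/2+\eta$, so that $\delta_n\le2^{-n}+2\eta$. We claim that $\mu_n(F)\ge1-\delta_n\binom{|F|}2$ for free $F$ with $|F|\le t$. Again this is clear for $n=0$. By induction and nonnegativity,
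$$
 \mu_n(F_0)\mu_n(F_1)\ge1-\delta_n\left(\binom{|F_0|}2+\binom{|F_1|}2\right).
$$
The right-hand side has average $1-\frac{\delta_n}2\binom{|F|}2$ over all splittings. So \eqref{eq:rec} gives $\mu_{n+1}(F)\ge1-\eta-\frac{\delta_n}2\binom{|F|}2$, which proves the claim for $|F|\ge2$.

For some $n=O_{t,\eta}(1+\log\beta^{-1})$ we have $\Lambda_n=1+4\eta$ and $\delta_n\le3\eta$. Take $\nu=\nu_n$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Sigma_0=\{a:w(a,\dots,a)=0\}$. Obtain $w'$ from $w$ by changing these zeros to ones, and define $W'$ accordingly. Then
$$
 W(F,\chi)=W'(F,\chi)\prod_{a\in\Sigma_0}1_{\chi^{-1}(a)\text{ is free}}.
$$
Take functions $G_a$ from Lemma~\ref{lem:colour} for $w'$, and functions $\nu^{(a)}$, $a\in\Sigma_0$, from Lemma~\ref{lem:mixing}. We choose the family $(G_a)$ and the functions $\nu^{(a)}$ independently, with sufficiently small errors. Put $H_a=G_a\nu^{(a)}$ for $a\in\Sigma_0$, and $H_a=G_a$ otherwise. Then
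$$
 \E\prod_{x\in F}H_{\chi(x)}(x)=(1\pm\varepsilon)W(F,\chi).
$$
If $C$ is large, then $\alpha\sum_aH_a\le1$ everywhere. Given these functions, treat the points $x$ independently: put $x$ into $A_a$ with probability $\alpha H_a(x)$, and into none of the sets with the remaining probability.
\end{proof}

For the applications we need one sequence of sets which works for all systems. A \emph{copy of $v$ in a system} $\Psi$ is a tuple of distinct forms $\psi_i=x+sv_i$ from $\Psi$, where $x$ and $s$ are now affine functions with rational coefficients. For $\chi:\Psi\to\Sigma$, define $W(\Psi,\chi)$ as the product of the weights of these copies.

\begin{lemma}\label{lem:sets}
For every $v,\Sigma,w$ there are sets $S=\bigsqcup_{a\in\Sigma}A_a\subseteq\Z_N^d$ of density $N^{-o(1)}$ such that $|A_a|=(1+o(1))|S|/|\Sigma|$, the set $A_a$ is free whenever $w(a,\dots,a)=0$, and every system $\Psi$ satisfies
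$$
 t(\Psi,S)=\E_\chi W(\Psi,\chi)+o(1),
$$
where $\chi:\Psi\to\Sigma$ is uniformly random.
\end{lemma}

\begin{proof}
Fix $\Psi$ and $\chi$, and write $W=W(\Psi,\chi)$. Apply Theorem~\ref{thm:main} with $t\ge\max\{k,2|\Psi|\}$ and $\alpha=e^{-C\sqrt{\log N}}$. Almost surely, $A_a$ is free whenever $w(a,\dots,a)=0$. Put
$$
 R=\alpha^{-|\Psi|}\Pr_{x\in\Z_N^n}\bigl(\psi(x)\in A_{\chi(\psi)}\text{ for all }\psi\in\Psi\bigr).
$$

A tuple $(y_i)$ is a copy exactly when $(y_i-y_1)_i$ is a multiple of $(v_i-v_1)_i$. This is expressed by fixed linear equations with integer coefficients. For large $N$, a fixed nonzero integer affine function vanishes on at most a $1/N$ fraction of $\Z_N^n$. So, for all but an $O_\Psi(1/N)$ fraction of $x$, the values $\psi(x)$ are distinct, and the nontrivial copies among them are exactly those coming from copies in $\Psi$. As $\alpha=N^{-o(1)}$, we get $\E R=(1\pm\varepsilon)W+o(1)$.

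For $R^2$, use the union of two versions of $\Psi$ on disjoint sets of variables. No copy in this system meets both versions. Indeed, two of its $k\ge3$ entries would lie in the same version. Then $s$, and hence every entry, would depend only on the variables of that version, whereas the forms of the other version are nonconstant. Thus $\E R^2=(1\pm\varepsilon)W^2+o(1)$.

By Chebyshev's inequality, taking $\varepsilon$ small makes $R$ arbitrarily close to $W$, with probability arbitrarily close to $1$. There are only countably many pairs $(\Psi,\chi)$. So, for each $j$ and all $N\ge N_j$, there is an outcome with $\alpha\ge N^{-1/j}$ in which $|R-W|\le1/j$ for the first $j$ pairs. Let $j\to\infty$ slowly with $N$. The system consisting of the identity map gives $|A_a|=(1+o(1))\alpha N^d$, and summing over $\chi$ gives the formula for $t(\Psi,S)$.
\end{proof}

\section{Applications: lower bounds for transference}\label{sec:applications}

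The exponential sizes come from the following standard observation.

\begin{lemma}\label{lem:lines}
Let $J$ be a finite nonempty subset of $U_1\times\dots\times U_k$ which no axis-parallel line meets in exactly one point. Then at least $2^{k-1}$ lines in each direction meet $J$. If equality holds in every direction, then $J$ is a product of two-element sets.
\end{lemma}

\begin{proof}
Slice $J$ according to its $i$-th coordinate. At least two slices are nonempty, and each nonempty slice has the same property in dimension $k-1$. By induction on the dimension, such a set in dimension $r$ has at least $2^r$ points. So each nonempty slice has at least $2^{k-1}$ points, and these lie on distinct lines in direction $i$.

If exactly $2^{k-1}$ lines in direction $i$ meet $J$, then all nonempty slices have the same projection. If this holds for every $i$, then $J$ is a product set. Its factors have size at least two, and the number of lines forces each to have size exactly two.
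\end{proof}

Each hypergraph $F$ gives a system $\Psi_F$ with $d=1$. It has a variable $x_u$ for each vertex $u$, and for each edge $e$ it has the form
$$
 \psi_e=\sum_{u\in e}\bigl(i(e)-j(u)\bigr)x_u,
$$
where $i(e)$ is the class which $e$ omits and $j(u)$ is the class of $u$. In particular, $\Psi_{B_k}=\Psi_{(1,\dots,k)}$.

\begin{lemma}\label{lem:even}
If $\Psi_F$ has an even family, then $e(F)\ge k2^{k-1}$. If moreover equality holds and $F$ has no isolated vertices, then $F=B_k$.
\end{lemma}

\begin{proof}
Consider a progression in $\Psi_F$. The coefficients of a variable along it form an arithmetic progression, so a variable which occurs at all occurs in at least $k-1$ of its forms. Two variables from the same class never occur in the same form, and $2(k-1)>k$. So the progression uses at most one vertex of each class, and its $k$ edges form a simplex.

Regard simplices as points in the product of the vertex classes, and edges as axis-parallel lines. An even family is then a set $J$ as in Lemma~\ref{lem:lines}, and every line meeting $J$ is an edge of $F$.
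\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ap}]
Take $v=(1,\dots,k)$ and $\Sigma=\{0,1\}$. Let $w(\pi)=\sqrt2$ if $\pi_1+\dots+\pi_k$ is odd, and $w(\pi)=0$ otherwise. Apply Lemma~\ref{lem:sets} and put $A=A_0$, which is free.

Each progression $P$ in a system gives two copies of $v$, one for each direction. Writing $\chi(P)$ for the sum of its colours, we have
$$
 \E_\chi W(\Psi,\chi)=\E_\chi\prod_P\bigl(1-(-1)^{\chi(P)}\bigr)=1+\sum_{\mathcal J}(-1)^{|\mathcal J|},
$$
where $\mathcal J$ ranges over the even families in $\Psi$. So $S$ passes every system without one. By Lemma~\ref{lem:even}, this includes all proper subsystems of $\Psi_{B_k}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:removal}]
We use the standard passage from progressions to simplices \cite{RS,FR}. Take $A\subseteq S$ from Theorem~\ref{thm:ap}, let $p=|S|/N$, and let each vertex class be a copy of $\Z_N$. Declare $(x_j)_{j\ne i}$ to be an edge of $\Gamma$ if $\sum_{j\ne i}(i-j)x_j\in S$, and an edge of $G$ if this sum lies in $A$. The density of $F$ in $\Gamma$ is $p^{e(F)}t(\Psi_F,S)$, so the first property follows from Lemma~\ref{lem:even}.

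The $k$ sums associated with $(x_1,\dots,x_k)$ form a progression with difference $x_1+\dots+x_k$. As $A$ is free, every simplex of $G$ has $x_1+\dots+x_k=0$. Every edge of $G$ extends uniquely to a tuple with this property. All $k$ sums of that tuple coincide, so it is a simplex of $G$. Since $e(G)=k|A|N^{k-2}$ and $e(\Gamma)=k|S|N^{k-2}$, the second property follows.

Thus $G$ has $|A|N^{k-2}=o(p^kN^k)$ simplices. They are pairwise edge-disjoint, so destroying them takes $(1/2+o(1))pN^{k-1}$ deletions. This shows that $t<k2^{k-1}$ is insufficient. The converse is the relative removal lemma of \cite{CFZ}.
\end{proof}

For Theorem~\ref{thm:patterns} we give each position of the pattern its own colour coordinate. A \emph{switching pair} for $v$ consists of two disjoint nonempty finite subsets of $\mathbb R^{d+1}$ which have the same number of points on every line parallel to one of the vectors $(-v_i,1)$.

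\begin{lemma}\label{lem:switch}
If $T(v)\le t$, then $v$ has a switching pair whose union meets at most $t$ lines in each of these $k$ directions.
\end{lemma}

\begin{proof}
Suppose that there is no such pair. Let $\ell=t+1$ and $\Sigma=\Z_\ell^k$, and define
$$
 w(a^1,\dots,a^k)=1-\cos\Bigl(\frac{2\pi}{\ell}\bigl(a^1_1+a^2_2+\dots+a^k_k\bigr)\Bigr).
$$
Lemma~\ref{lem:sets} gives a set $S$ with a free subset $A_0$ of relative density $\ell^{-k}+o(1)$. To contradict $T(v)\le t$, we show that $S$ passes every system $\Psi$ with $|\Psi|\le t$.

Write each cosine as the average of two characters. Then $\E_\chi W(\Psi,\chi)$ is the sum of $(-1/2)^{|\operatorname{supp}\sigma|}$ over the functions $\sigma$ from the copies in $\Psi$ to $\{0,\pm1\}$ with the following property: for every $\psi\in\Psi$ and $i\in[k]$, the sum of $\sigma$ over the copies with $i$-th entry $\psi$ is divisible by $\ell$. There are at most $t<\ell$ such copies, so each of these sums is zero.

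Suppose that some such $\sigma$ is nonzero. Each copy is given by a pair $(x,s)$ of affine functions. Evaluate these at a rational point where distinct copies take distinct values. This turns $\sigma^{-1}(1)$ and $\sigma^{-1}(-1)$ into disjoint subsets of $\Q^{d+1}$. The lines in direction $(-v_i,1)$ are the level sets of $(x,s)\mapsto x+sv_i$, which is the $i$-th entry of the copy. So the two sets form a switching pair, and their union meets at most $|\Psi|$ lines in each direction. This contradicts our assumption. Hence only $\sigma=0$ contributes, and $t(\Psi,S)\to1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:patterns}]
The upper bound is the theorem of Conlon, Fox and Zhao. If the $v_i$ are affinely independent, then the vectors $(-v_i,1)$ form a basis of $\mathbb R^k$. In this basis, the union of a switching pair satisfies the hypothesis of Lemma~\ref{lem:lines}. So Lemma~\ref{lem:switch} gives $T(v)\ge2^{k-1}$.

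For $d=1$ we use a theorem of Matou\v sek, P\v r\'iv\v etiv\'y and \v Skovro\v n \cite{MPS}. It states that there is $c_0>0$ such that, for large $k$ and Lebesgue-almost every choice of $k$ directions in the plane, any set of at most $n_k=2^{c_0k/\log k}$ points is determined by the numbers of its points on the lines in those directions. Thus the set of $v\in\mathbb R^k$ with distinct entries which have a switching pair with at most $n_k$ points on each side has measure zero. This set is semialgebraic, so it lies in the zero set of a nonzero polynomial. It therefore contains only $O_k(M^{k-1})$ points of $[M]^k$.

A planar set meeting at most $t$ lines in each of two directions has at most $t^2$ points. By Lemma~\ref{lem:switch}, every pattern outside the exceptional set has $T(v)>\sqrt{n_k}$.
\end{proof}

\end{document}
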